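\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\a}{\mathbf{a}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Quo}{\mathcal{Q}}
\newcommand{\Ray}{\mathcal{R}}

\begin{document}

\title{Generic subgroups of closed groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ab\'ert and Glasner showed that the closure of a generic finitely generated subgroup of the automorphism group of a regular tree is discrete, compact or of index at most $2$. We prove a trichotomy for every closed group $G$ of automorphisms of a locally finite tree, in which all generators but one may be prescribed. If $G$ has one of the independence properties $(P_k)$, then the closure of a generic subgroup is discrete, compact or open. If $G$ is micro-supported and $2$-transitive on the boundary, then it is discrete, compact or contains the simple cocompact normal subgroup of $G$. We also construct a simple cocompact $G$ in which, with positive measure, the closure is neither discrete, compact nor open.
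\end{abstract}

\section{Introduction}

Let $T$ be a locally finite tree and let $G$ be a closed subgroup of $\Aut(T)$, equipped with a left Haar measure. A statement holds for \emph{generic} $\a=(a_1,\ldots,a_n)\in G^n$ if it holds outside a set that is both meager and null. We write $\langle\a\rangle$ for the group generated by the $a_i$.

Ab\'ert and Glasner \cite{AG} treated $G=\Aut(T)$, where $T$ is regular of degree at least $3$. They proved that for $n\geq 2$ a generic $\langle\a\rangle$ is free, and that it is discrete, precompact, or dense in $\Aut(T)$ or in its simple subgroup $\Aut^0(T)$ of index $2$. They also asked whether generic subgroups of other locally compact groups have discrete, compact or open closure, and showed that this fails for a product of two trees. Glasner \cite{Gl} obtained the corresponding density theorem for $\mathrm{PSL}_2(K)$, where $K$ is a non-Archimedean local field of characteristic different from $2$. We study the question for all groups acting on a single tree.

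For a directed edge $e$, let $T_e$ be the half-tree that $e$ points into. The \emph{rigid stabilizer} $R_e$ is the group of elements of $G$ that fix every vertex outside $T_e$. We use three conditions.
\begin{itemize}
\item $G$ is \emph{locally independent} if $R_eR_{\bar e}$ is open in $G$ for every $e$, where $\bar e$ is the reverse of $e$. This follows from Tits's independence property \cite{Ti}, and from each of the weaker properties $(P_k)$ of Banks, Elder and Willis \cite{BEW}. So it holds for $\Aut(T)$, for the universal groups of \cite{BM} and \cite{To}, and for the $k$-closure of an arbitrary group of automorphisms of $T$.
\item $G$ is \emph{micro-supported} if $R_e\neq 1$ for every $e$.
\item A subgroup is \emph{almost free} if each of its nontrivial elements fixes only finitely many vertices. Examples are the trivial group and all torsion-free discrete subgroups.
\end{itemize}
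Suppose that $T$ is \emph{thick}, that is, all degrees are at least $3$, and that $G$ is $2$-transitive on the boundary $\partial T$. By \cite{BM}, $G$ then has a smallest nontrivial closed normal subgroup $G^{(\infty)}$, which is cocompact and topologically simple. For the full automorphism group of a regular tree this subgroup is $\Aut^0(T)$.

Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a closed group of automorphisms of a locally finite tree $T$, let $\Lambda\leq G$ be a fixed almost free subgroup and let $n\geq 1$. For generic $\a\in G^n$ the group $\Gamma=\langle\Lambda,\a\rangle$ has the following properties.\newline
1) If $G$ is locally independent, then $\Gamma$ is discrete, or precompact, or has open closure.\newline
2) If $T$ is thick and $G$ is micro-supported and $2$-transitive on $\partial T$, then $\Gamma$ is discrete, or precompact, or its closure contains $G^{(\infty)}$.\newline
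3) If $G$ is micro-supported, then $\langle\a\rangle$ is free of rank $n$.
\end{theorem}

The theorem of \cite{AG} is the case $G=\Aut(T)$, $\Lambda=1$. Part 1) needs no transitivity, minimality or unimodularity. Reid \cite{Re} proved that a closed boundary-$2$-transitive group with no prosoluble open subgroup is micro-supported, so part 2) applies to all such groups, including those classified by Radu \cite{Ra}. Part 3) follows by the method of Ab\'ert \cite{Ab}, and we include it for completeness.

Parts 1) and 2) come from a trichotomy with no hypothesis on $G$ or $\Lambda$. Let $F_n$ be the discrete free group with basis $\alpha_1,\ldots,\alpha_n$.

\begin{theorem}\label{general}
Let $G$ be a closed group of automorphisms of a locally finite tree $T$, let $\Lambda\leq G$ be any subgroup and let $n\geq 1$. For generic $\a\in G^n$, the group $\Gamma=\langle\Lambda,\a\rangle$ and its closure $H$ satisfy one of the following:\newline
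a) there is a continuous homomorphism $H\to F_n$ that is trivial on $\Lambda$ and maps $a_i$ to $\alpha_i$ for all $i$;\newline
b) $\Gamma$ has no hyperbolic element;\newline
c) $\Gamma$ has a hyperbolic element, and $H$ contains $R_e$ whenever $T_e$ does not contain the minimal $\Gamma$-invariant subtree.\newline
If $\Lambda$ is almost free, then in case a) one may add that $\Gamma$ is discrete and is the free product $\Lambda*F_n$, and in case b) that $\Gamma$ is precompact.
\end{theorem}

Thus one random generator is enough. To our knowledge this is new already for $G=\Aut(T)$. For example, if $b$ is \emph{any} hyperbolic element, then for generic $a$ the group $\langle a,b\rangle$ is discrete or its closure contains $\Aut^0(T)$. In \cite{AG} this is shown for elliptic $a$. The other tuples are reached there by Nielsen transformations, which are not available once a generator is fixed.

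We work instead with the Schreier graph of $\Gamma$ on the edges of $T$. If the random generators lie on no cycle of this graph over the minimal subtree, we get a). A single cycle produces arbitrarily deep ones, and these force c). Two ideas in the argument are due to Ab\'ert and Glasner. One is to conjugate high powers of an elliptic element by powers of a hyperbolic one \cite[Section 3]{AG}, building on \cite{AV}. The other is to extract randomness from the deepest edge visited by a word. It is used in \cite{AG2} to show that adjoining a random element of $\Aut(T)$ to a countable almost free group gives an almost free action of a free product.

We give two applications. The first determines the Burger--Mozes groups $U(F)$ for which the theorem of \cite{AG} holds as stated.

\begin{corollary}\label{universal}
Let $k\geq 3$ and $n\geq 2$, and let $F\leq\Sym(k)$ be transitive and not regular. Then the following are equivalent:\newline
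i) for generic $\a\in U(F)^n$ the closure of $\langle\a\rangle$ is discrete, compact or of index at most $2$ in $U(F)$;\newline
ii) $F$ is primitive.
\end{corollary}

\begin{corollary}\label{pairs}
Let $G$ be as in part 2) of Theorem \ref{main} and topologically simple, for example $G=\Aut^0(T)$. For every $g\in G$ and generic elliptic $a\in G$, the group $\langle g,a\rangle$ is precompact or dense. Every $g\neq 1$ belongs to a pair that generates a dense subgroup.
\end{corollary}

One might hope that the conclusion of part 1) holds for every closed subgroup of $\Aut(T)$, or at least for the simple ones. Proposition \ref{counter} refutes this, even for simple groups that are cocompact and micro-supported. We do not know whether the conclusion of part 2) holds for all boundary-$2$-transitive groups that are not micro-supported. This class contains the rank one simple algebraic groups over non-Archimedean local fields, and our method gives no information on it.

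\bigskip

Section \ref{prelim} fixes notation and collects known facts. Section \ref{cycles} contains the main step, which obtains rigid stabilizers from one closed walk. Theorems \ref{main} and \ref{general} are proved in Section \ref{trichotomy}. The corollaries and the counterexample are in Section \ref{applications}.

\section{Tree automorphisms}\label{prelim}

Groups act on the left. An \emph{edge} is an ordered pair $e=(o(e),t(e))$ of adjacent vertices. An edge \emph{meets} a set of vertices if one of its endpoints lies in the set. The \emph{shadow} $T_e$ consists of the vertices that are closer to $t(e)$ than to $o(e)$, and $\partial T_e$ is its set of ends. Write $x\geq e$ if $T_x\subseteq T_e$. In that case the \emph{depth of $x$ below $e$} is $d(t(e),t(x))$. For $\rho\geq 0$ let
\[
D(e,\rho)=\{p\in T_e\mid d(t(e),p)>\rho\},\qquad T_e^\rho=T_e\setminus D(e,\rho).
\]
We will use the following observation several times:
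\begin{equation}\label{position}
\text{if $y$ does not meet $D(x,0)$, then } y=x,\ \text{ or }\ x>y,\ \text{ or }\ T_x\cap T_y=\emptyset .
\end{equation}

Let $R_e^\rho$ be the group of elements of $G$ that fix every vertex outside $D(e,\rho)$. These compact groups decrease to the trivial group as $\rho\to\infty$. We have $R_e^0=R_e$ and $gR_e^\rho g^{-1}=R_{ge}^\rho$ for $g\in G$. The group $R_e$ fixes $e$ and induces $R_e/R_e^\rho$ on $T_e^\rho$. If $x\geq e$ has depth $\rho$, then $R_x\leq R_e^\rho$.

The next facts are standard \cite{Ba,Se,Ti}. An automorphism is \emph{elliptic} if it fixes a vertex or inverts an edge, and \emph{hyperbolic} otherwise. Both sets are open. A hyperbolic element $b$ translates its axis from a repelling end $b^-$ towards an attracting end $b^+$. A group without hyperbolic elements fixes a vertex, a geometric edge or an end. If it is finitely generated, it fixes a vertex or a geometric edge, which is the same as being precompact. If a group has a hyperbolic element, then the union of the axes of its hyperbolic elements is a subtree, the \emph{minimal subtree}, and it lies in every invariant subtree.

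An automorphism that fixes an end $\xi$ shifts the distant edges of any ray to $\xi$ by a fixed number of steps. This number defines a continuous homomorphism $\beta$ from the stabilizer of $\xi$ to $\mathbb Z$, whose kernel consists of the elliptic elements.

We also need the following result \cite[Propositions 1.2.1 and 3.1.2]{BM}.

\begin{theorem}[Burger--Mozes]\label{bm}
Let $T$ be thick and let $G\leq\Aut(T)$ be closed and $2$-transitive on $\partial T$. The intersection $G^{(\infty)}$ of the open subgroups of finite index of $G$ is cocompact and topologically simple, and it is contained in every nontrivial closed normal subgroup of $G$.
\end{theorem}

The next lemma handles measure and category together.

\begin{lemma}\label{density}
Let $K_0\geq K_1\geq\cdots$ be compact subgroups of $G^n$ with trivial intersection, and let $m_\rho$ be the Haar probability measure of $K_\rho$. Let $B\subseteq G^n$ be the intersection of an open and a closed set. Then all $\a\in B$ outside a nowhere dense nullset satisfy
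\[
\lim_{\rho\to\infty}m_\rho\{k\in K_\rho\mid \a k\in B\}=1 .
\]
\end{lemma}

\noindent\textbf{Proof.} Work on one left coset of a compact open subgroup that contains $K_0$. There, averaging over $K_\rho$ is the conditional expectation onto the $\sigma$-algebra of right $K_\rho$-invariant Borel sets. Every open subgroup contains $K_\rho$ for large $\rho$, so these $\sigma$-algebras increase and generate the Borel $\sigma$-algebra. By martingale convergence the limit is $1$ almost everywhere on $B$. It is also $1$ at each interior point of $B$. The remaining points of $B$ lie on the boundary of a closed set, which is nowhere dense. $\square$

\section{Closed walks and rigid stabilizers}\label{cycles}

Fix $G$, $\Lambda$ and $n$ as in Theorem \ref{general}. For $\a\in G^n$ let $\Gamma=\Gamma(\a)=\langle\Lambda,\a\rangle$ and let $H$ be its closure. In this section we show that one suitable closed walk in a Schreier graph generically forces $H$ to contain many rigid stabilizers.

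The vertices of the \emph{Schreier graph} $\Sch(\a)$ are the edges of $T$. To avoid confusion, we call the edges of $\Sch(\a)$ \emph{arrows}. For every edge $x$ and $1\leq i\leq n$ there is an \emph{$i$-arrow} $(i,x)$ from $x$ to $a_ix$, and $x$ is its \emph{source}. For every $\lambda\in\Lambda$ there is also an arrow from $x$ to $\lambda x$. Walks may traverse arrows in both directions. The map $x\mapsto\bar x$ is an automorphism of $\Sch(\a)$.

A \emph{word} $w$ is a finite string of letters from $\Lambda\cup\{\alpha_1^{\pm1},\ldots,\alpha_n^{\pm1}\}$. Its value under $\alpha_i\mapsto a_i$ is $w(\a)\in\Gamma$. Reading $w$ from right to left, starting at an edge $e$, gives the \emph{walk of $w$ at $e$}, which ends at $w(\a)e$. Every walk arises in this way.

Let $f$ be an edge and let $\rho\geq 0$. A closed walk is \emph{$(i,f,\rho)$-exposed} if
\begin{enumerate}
\item[(E1)] none of the $i$-arrows that it traverses has a source meeting $D(f,\rho)$, and
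\item[(E2)] it traverses $(i,x)$ exactly once, for some $x\geq f$ of depth $\rho$.
\end{enumerate}
Such a walk is also $(i,x,0)$-exposed.

Once $i$ is fixed, we write $\a\cdot r$ for the tuple obtained from $\a$ by replacing $a_i$ with $a_ir$. The first lemma adapts the argument of \cite[Section 3]{AG2} to an arbitrary closed group.

\begin{lemma}\label{holonomy}
Suppose that the walk of $w$ at $e$ in $\Sch(\a)$ is closed and $(i,x,0)$-exposed. Then $w(\a\cdot r)$ fixes $e$ for all $r\in R_x$. For every $\ell\geq 0$, the map
\[
r\longmapsto w(\a\cdot r)|_{T_e^\ell}
\]
induces a bijection from $R_x/R_x^\ell$ onto the set of restrictions to $T_e^\ell$ of the elements of $w(\a)R_e$.
\end{lemma}

\noindent\textbf{Proof.} Let $y_1,\ldots,y_m$ be the sources of the $i$-arrows in the order in which they are traversed. Let $q_j\in\Gamma$ be the value of the part of $w$ that has been read when the walk is at this occurrence of $y_j$, so that $q_je=y_j$. Induction on the length of $w$ gives
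\[
w(\a\cdot r)=w(\a)\,c(r),\qquad c(r)=(q_m^{-1}r^{\varepsilon_m}q_m)\cdots(q_1^{-1}r^{\varepsilon_1}q_1),
\]
where $\varepsilon_j=\pm1$ is the direction of the traversal. The $j$-th factor lies in $R_{z_j}$, where $z_j=q_j^{-1}x$. By (\ref{position}) there are three kinds of factors.
\begin{itemize}
\item $y_j=x$. Then $z_j=e$. There is exactly one such $j$.
\item $x>y_j$. Then $z_j>e$, so the factor lies in $R_e$.
\item $T_x\cap T_{y_j}=\emptyset$. Then the factor fixes $e$ and is trivial on $T_e$.
\end{itemize}
So $c(r)$ fixes $e$, and it agrees on $T_e$ with an element of $R_e$.

Let $r,s\in R_x$. If $s\in R_x^\ell$, then each factor of $c(rs)$ agrees on $T_e^\ell$ with the corresponding factor of $c(r)$. If $s\notin R_x^\ell$, choose $k<\ell$ with $s\in R_x^k\setminus R_x^{k+1}$. For $z>e$ the group $R_z^k$ is trivial on $T_e^{k+1}$. Hence replacing $r$ by $rs$ does not change the action on $T_e^{k+1}$ of the factors of the second and third kind. It does change the action of the unique factor of the first kind. So $c(rs)$ and $c(r)$ differ on $T_e^{k+1}\subseteq T_e^\ell$.

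Thus $c$ induces an injection from $R_x/R_x^\ell$ into $R_e/R_e^\ell$. These finite groups have the same order, because $x$ and $e$ lie in the same $G$-orbit. $\square$

\bigskip

Call a triple $(e,i,f)$ \emph{deep} for $\a$ if $\Sch(\a)$ has $(i,f,\rho)$-exposed closed walks based at $e$ for arbitrarily large $\rho$.

\begin{lemma}\label{generic}
For generic $\a$ the following holds. If $(e,i,f)$ is deep for $\a$, then for all $r\in R_e$ and $\ell\geq 0$ some element of the stabilizer $\Gamma_e$ agrees with $r$ on $T_e^\ell$.
\end{lemma}

\noindent\textbf{Proof.} There are countably many choices of $e,i,f,\ell$, so we may fix them. Let $\Phi(\a)$ and $P$ be the subgroups of the finite group $\Sym(T_e^\ell)$ induced by $\Gamma(\a)_e$ and by $R_e$. For each permutation $\sigma$ the set $\{\a\mid\sigma\in\Phi(\a)\}$ is open. So for each subgroup $L\leq\Sym(T_e^\ell)$ the set
\[
B_L=\{\a\in G^n\mid\Phi(\a)=L\}
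\]
is the intersection of an open and a closed set. Suppose that $L$ does not contain $P$. We have to show that the tuples in $B_L$ for which $(e,i,f)$ is deep lie in a meager nullset.

Let $\a\in B_L$, and suppose that the walk of $w$ at $e$ is closed and $(i,f,\rho)$-exposed, with $x$ as in (E2). Let $k\in R_f^\rho$. By (E1), $k$ fixes the source of every $i$-arrow on the walk. So $w$ has the same walk at $e$ in $\Sch(\a\cdot k)$, and Lemma \ref{holonomy} applies to $\a\cdot k$. It shows that for Haar random $r\in R_x$, the restriction of $w(\a\cdot kr)$ to $T_e^\ell$ is uniformly distributed on a coset of $P$. This restriction lies in $\Phi(\a\cdot kr)$. Since $L\cap P\neq P$, the group $L$ contains at most half of any coset of $P$. Therefore $\a\cdot kr\in B_L$ with probability at most $1/2$.

As $R_x\leq R_f^\rho$, averaging over $k$ shows that the set of $k\in R_f^\rho$ with $\a\cdot k\in B_L$ has measure at most $1/2$ in $R_f^\rho$. If $(e,i,f)$ is deep for $\a$, this holds for arbitrarily large $\rho$. Now apply Lemma \ref{density}, taking for $K_\rho$ the copy of $R_f^\rho$ in the $i$-th coordinate. $\square$

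\bigskip

The next lemma involves no randomness. Powers of one exposed walk give exposed walks far out in the tree, and we connect them to a fixed base edge by powers of a hyperbolic element. The difficulty is that the connecting walk also uses $i$-arrows, and these may be deeper than the ones we want to expose.

\begin{lemma}\label{deep}
Suppose that $\Sch(\a)$ has an $(i,g,0)$-exposed closed walk, and let $b\in\Gamma$ be hyperbolic with $b^+\in\partial T_g$. Then there are an edge $f$ and an edge $e$ on the axis of $b$, pointing towards $b^+$, such that $(e,i,f)$ is deep for $\a$.
\end{lemma}

\noindent\textbf{Proof.} After changing its base point and direction, we may assume that the given walk is the walk of a word $u$ at $g$, and that its first step traverses $(i,g)$ forwards. The element $\gamma=u(\a)$ fixes $g$. For an edge $y>g$ let $m(y)$ be the size of its $\langle\gamma\rangle$-orbit, and let $C(y)$ be the walk of $u^{m(y)}$ at $y$. This walk is closed. We claim that, if $y$ has depth $k\geq 1$ below $g$, then
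\begin{itemize}
\item[$(*)$] $C(y)$ traverses each arrow $(i,\gamma^jy)$, $0\leq j<m(y)$, exactly once, and the sources of its other $i$-arrows do not meet $D(g,k-1)$.
\end{itemize}
Indeed, the first letter of each copy of $u$ contributes one of the arrows $(i,\gamma^jy)$. Any other letter $\alpha_i^{\pm1}$ of $u$ has a source $g'\neq g$ in the original walk. In $C(y)$ it contributes sources of depth $k$ below $g'$. By (\ref{position}), either $T_{g'}\cap T_g=\emptyset$ or $g>g'$. In both cases these sources do not meet $D(g,k-1)$. This proves $(*)$. In particular, no $i$-arrow of $C(y)$ has a source meeting $D(g,k)$.

Put $\eta=b^+$ and let $\Ray=\{y\geq g\mid\eta\in\partial T_y\}$ be the ray from $g$ to $\eta$. Choose $e\in\Ray$ on the axis of $b$, so that $b^Ne\in\Ray$ for all $N\geq 0$. Choose a word $v$ with $v(\a)=b$, and let $P_N$ be the walk of $v^N$ at $e$. It ends at $b^Ne$. There is a finite set $Q\subseteq\Gamma$, consisting of values of initial parts of $v$, such that the $i$-arrows of all the walks $P_N$ have their sources in $Q\Ray$. For $q\in Q$, the ray $q\Ray$ converges to $q\eta$.

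\medskip

\emph{Case 1: the $\langle\gamma\rangle$-orbit of $\eta$ is infinite.} Pick $j$ with $\gamma^j\eta\notin Q\eta$. Take $f\in\gamma^j\Ray$ so far out that no edge of $Q\Ray$ meets $T_f$. For large $N$ put $y=b^Ne$. Then $x=\gamma^jy$ satisfies $x\geq f$, and its depth $\rho$ below $f$ tends to infinity with $N$. Follow $P_N$, then $C(y)$, then $P_N$ backwards. By $(*)$ and the choice of $f$, this closed walk is $(i,f,\rho)$-exposed.

\medskip

\emph{Case 2: the $\langle\gamma\rangle$-orbit of $\eta$ has finite size $m$.} Then $m(y)=m$ for all but finitely many $y\in\Ray$. Enlarge the finite set $Q$ so that the $i$-arrows of the walk of $u^m$ at any $y\in\Ray$ also have their sources in $Q\Ray$. Choose $f\in\Ray$ such that $\partial T_f$ contains no point of $Q\eta$ other than $\eta$.

If $q\eta\neq\eta$, then only finitely many edges of $q\Ray$ meet $T_f$. If $q\eta=\eta$, then all but finitely many edges of $q\Ray$ belong to $\Ray$. So there is $\rho_0$ with the following two properties: every edge of $Q\Ray$ that meets $D(f,\rho_0)$ belongs to $\Ray$, and every $y\in\Ray$ that meets $D(f,\rho_0)$ has $m(y)=m$. Call a walk \emph{shallow} if none of its $i$-arrows has a source meeting $D(f,\rho_0)$.

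We show by induction along $\Ray$ that every $y\in\Ray$ is joined to $a_iy$ by a shallow walk. If $y$ does not meet $D(f,\rho_0)$, use the arrow $(i,y)$ itself. Otherwise remove the first step from $C(y)$, which leaves a walk from $a_iy$ to $y$. Those of its $i$-arrows whose sources meet $D(f,\rho_0)$ have their sources in $\Ray$. By $(*)$ these sources come strictly before $y$ on $\Ray$. By induction each of these arrows can be replaced by a shallow walk, which completes the inductive step.

The same replacements turn $P_N$ into a shallow walk $P_N'$ from $e$ to $y=b^Ne$. For large $N$ the depth $\rho$ of $y$ below $f$ exceeds $\rho_0$. Follow $P_N'$, then $C(y)$, then $P_N'$ backwards. By $(*)$ this closed walk is $(i,f,\rho)$-exposed, with $x=y$, and $\rho$ tends to infinity with $N$. $\square$

\bigskip

Call an end $\xi$ \emph{full} if $R_y\leq H$ for every edge $y$ with $\xi\notin\partial T_y$. We can now prove the main result of this section.

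\begin{proposition}\label{key}
For generic $\a$ the following holds. If $\Sch(\a)$ has an $(i,g,0)$-exposed closed walk and $b\in\Gamma$ is hyperbolic with $b^+\in\partial T_g$, then $b^-$ is full.
\end{proposition}

\noindent\textbf{Proof.} Let $\a$ satisfy the conclusion of Lemma \ref{generic}, and take $e$ from Lemma \ref{deep}. Every element of $R_e$ is then matched by an element of $\Gamma$ on any given finite subset of $T_e$. Conjugation by $b^{-N}$ gives the same property for $e_N=b^{-N}e$. The shadows $T_{e_N}$ increase and exhaust $T$.

Let $b^-\notin\partial T_y$, let $r\in R_y$ and let $S$ be a finite set of vertices. For large $N$ the shadow $T_{e_N}$ contains both $T_y$ and $S$. Then $r\in R_{e_N}$, so some element of $\Gamma$ agrees with $r$ on $S$. Since $S$ was arbitrary, $r\in H$. $\square$

\section{Trichotomy}\label{trichotomy}

We keep the notation of Section \ref{cycles}. If $\Gamma$ has a hyperbolic element, then $Y$ denotes its minimal subtree.

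\begin{lemma}\label{twoends}
If $\Gamma$ has a hyperbolic element and there are at least two full ends, then $R_y\leq H$ whenever $Y\not\subseteq T_y$.
\end{lemma}

\noindent\textbf{Proof.} The set of full ends is $\Gamma$-invariant. The union of the lines joining two full ends is therefore an invariant subtree, and so it contains $Y$. If $Y\not\subseteq T_y$, then one of these lines is not contained in $T_y$. Since $T_y$ is convex, one end of that line lies outside $\partial T_y$. $\square$

\bigskip

Take the part of $\Sch(\a)$ spanned by the edges of $Y$, delete the arrows coming from $\Lambda$, and collapse each $\Lambda$-orbit to a point. Call the resulting graph $\Quo$. Its arrows are the pairs $(i,x)$ with $x$ an edge of $Y$. It may have loops and multiple arrows, and these count as cycles.

\begin{lemma}\label{notforest}
If $\Quo$ has a cycle, then $\Sch(\a)$ has an $(i,g,0)$-exposed closed walk for some $i$ and some edge $g$ of $Y$.
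\end{lemma}

\noindent\textbf{Proof.} Lift a simple cycle of $\Quo$ to a closed walk in $\Sch(\a)$ by inserting arrows coming from $\Lambda$. For some $i$ this walk traverses an $i$-arrow, and it traverses no $i$-arrow twice. Fix a vertex $p$ of $T$. Among the sources of the $i$-arrows on the walk, let $g$ be one that is farthest from $p$. Applying $x\mapsto\bar x$ to the whole walk if necessary, we may assume that $g$ points away from $p$. Then none of these sources meets $D(g,0)$. $\square$

\begin{lemma}\label{forest}
If $\Quo$ is a forest, then a) of Theorem \ref{general} holds. If moreover $\Lambda$ is almost free, then $\Gamma$ is discrete and is the free product $\Lambda*F_n$.
\end{lemma}

\noindent\textbf{Proof.} The group $W=\Lambda*F_n$ acts on $Y$ through the evaluation map $W\to\Gamma$. Let $\varphi\colon W\to F_n$ be the retraction that kills $\Lambda$, and let $e$ be an edge of $Y$. If $w\in W_e$, then the walk of $w$ at $e$ projects to a closed walk in the forest $\Quo$. The projection reduces to a point by cancelling backtracks, so $\varphi(w)=1$. The kernel of $W\to\Gamma$ lies in $W_e$. Hence $\varphi$ descends to a homomorphism $\Gamma\to F_n$ that is trivial on the open subgroup $\Gamma_e$ of $\Gamma$. Such a homomorphism extends continuously to $H$. This proves a).

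Now let $\Lambda$ be almost free. We claim that every $w\in W_e$ is conjugate into $\Lambda$. Suppose not. After conjugating $w$ and moving $e$ accordingly, we may assume that $w$ is a cyclically reduced word that involves some $\alpha_i^{\pm1}$. Let $y$ be an edge of $Y$ far from $e$, and choose $m\geq 1$ with $w^my=y$. Every edge on the walk of $w^m$ at $y$ is at distance $d(e,y)$ from one of the finitely many edges on the walk of $w$ at $e$. So if $y$ is far enough, then no edge on the walk of $w^m$ at $y$ is fixed by any of the letters of $w$ that lie in $\Lambda$.

The projection of this walk to $\Quo$ is closed and has positive length. So two consecutive steps of the projection traverse the same arrow in opposite directions. As $w^m$ is reduced, the two corresponding letters are separated by exactly one nontrivial letter from $\Lambda$. That letter fixes an edge on the walk. This contradiction proves the claim.

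A subgroup of the free product $W$ whose elements are all conjugate into $\Lambda$ lies in a single conjugate $\Lambda'$ of $\Lambda$. So $W_e\leq\Lambda'$ for some such $\Lambda'$. For $w\notin\Lambda'$ we get
\[
W_e\cap W_{we}\leq\Lambda'\cap w\Lambda'w^{-1}=1 .
\]
Thus $W\to\Gamma$ is injective, and the pointwise stabilizer in $\Gamma$ of two edges is trivial. So $\Gamma$ is discrete. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{general}.} Let $\a$ satisfy the conclusion of Proposition \ref{key}.

If $\Gamma$ has no hyperbolic element, we are in case b). Suppose in addition that $\Lambda$ is almost free. If $\Gamma$ fixes no end, then it is precompact. If it fixes an end, then every element of $\Lambda$ fixes a ray, so $\Lambda=1$. Then $\Gamma$ is finitely generated, and again it is precompact. From now on assume that $\Gamma$ has a hyperbolic element.

\medskip

\emph{Suppose that $\Gamma$ fixes no end.} If $\Quo$ is a forest, Lemma \ref{forest} applies. Otherwise Lemma \ref{notforest} gives an $(i,g,0)$-exposed closed walk with $g$ in $Y$. The edge $g$ lies on the axis of a hyperbolic element $b\in\Gamma$. Replacing $b$ by its inverse if necessary, we have $b^+\in\partial T_g$. By Proposition \ref{key} the end $b^-$ is full. Its $\Gamma$-orbit has at least two points, so Lemma \ref{twoends} gives c).

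\medskip

\emph{Suppose that $\Gamma$ fixes an end $\xi$.} Then the shift $\beta\colon H\to\mathbb Z$ is defined, and it is nonzero on $\Gamma$. If $n=1$ and $\beta(\Lambda)=0$, then $\beta/\beta(a_1)$ is a homomorphism as in a). If here $\Lambda$ is almost free, then $\Lambda=1$ as above, and $\Gamma=\langle a_1\rangle$ is infinite cyclic and discrete.

Otherwise $\beta(\Lambda)\neq 0$, or $n\geq 2$ and some $a_j$ is hyperbolic. In both cases there are an index $i$ and a hyperbolic element
\[
c\in\Lambda\cup\{a_j^{\pm1}\mid j\neq i\}\quad\text{with}\quad c^+=\xi .
\]
Let $g$ be an edge on the axis of $c$ that points towards $\xi$ and is far out in that direction. On such edges $a_i$ and $c$ act as commuting shifts. So there is a closed walk
\[
c^{-1}g,\quad a_ic^{-1}g,\quad a_ig,\quad g,\quad c^{-1}g
\]
whose steps are given by $a_i$, $c$, $a_i^{-1}$ and $c^{-1}$. Its only $i$-arrows are $(i,c^{-1}g)$ and $(i,g)$, and each is traversed once. It is $(i,g,0)$-exposed and $c^+\in\partial T_g$, so $c^-$ is full. Its image under $x\mapsto\bar x$ is $(i,h,0)$-exposed, where $h=c^{-1}\bar g$, and $c^-\in\partial T_h$. Proposition \ref{key} with $b=c^{-1}$ shows that $c^+$ is full as well. Lemma \ref{twoends} gives c). $\square$

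\bigskip

For $2$-transitive groups, case c) has a stronger consequence.

\begin{lemma}\label{twotrans}
Let $T$ be thick and let $G$ be micro-supported and $2$-transitive on $\partial T$. If c) of Theorem \ref{general} holds, then $G^{(\infty)}\leq H$.
\end{lemma}

\noindent\textbf{Proof.} Let $b\in\Gamma$ be hyperbolic and put $\eta=b^+$. A nontrivial element of a rigid stabilizer moves some end of the corresponding shadow. Conjugating it and using $2$-transitivity, we find an edge $e$ and $r\in R_e$ with
\[
\eta\in\partial T_e,\qquad b^-\notin\partial T_e,\qquad r\eta\neq\eta .
\]
The axis of $b$ is not contained in $T_e$, so $R_e\leq H$. As $H$ preserves $Y$, we get $R_e\eta\subseteq\partial Y$.

The group $U=G_e\cap G_\eta$ is compact and open in $G_\eta$, and $G_\eta$ is transitive on $\partial T\setminus\{\eta\}$. So countably many translates of the compact set $Ur\eta$ cover $\partial T\setminus\{\eta\}$. By Baire's theorem $Ur\eta$ has an interior point. Since $U$ normalizes $R_e$, for $u\in U$ we have
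\[
ur\eta=(uru^{-1})\eta\in R_e\eta .
\]
Hence the orbit $R_e\eta$ has an interior point, and so it is open. Thus $\partial Y$ contains a neighbourhood of $b^+$. Applying negative powers of $b$ gives $\partial Y=\partial T$, and therefore $Y=T$.

Now c) says that $H$ contains all rigid stabilizers. They generate a nontrivial normal subgroup of $G$, whose closure contains $G^{(\infty)}$ by Theorem \ref{bm}. $\square$

\bigskip

The last lemma gives freeness. The proof follows the idea of \cite{Ab}.

\begin{lemma}\label{free}
If $G$ is micro-supported, then $\langle\a\rangle$ is free of rank $n$ for generic $\a\in G^n$.
\end{lemma}

\noindent\textbf{Proof.} The hypothesis implies that $T$ has no leaves and no isolated ends. It also implies that every $R_x$ is infinite, since the groups $R_x^\rho$ are nontrivial and have trivial intersection. For a nontrivial reduced word $w\in F_n$, let $Z_w$ be the set of tuples $\a$ for which $w(\a)$ fixes some shadow pointwise. Equivalently, the fixed set of $w(\a)$ in $\partial T$ has an interior point. We show by induction on the length $m$ of $w$ that $Z_w$ is null.

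Let $\a\in Z_w$ lie outside $Z_u$ for all proper nonempty subwords $u$ of $w$. The fixed sets in $\partial T$ of these $u(\a)$ are nowhere dense. So there is an end $\eta$ in the interior of the fixed set of $w(\a)$ whose first $m$ positions while reading $w$ are distinct. Let $y_0$ be an edge far out on a ray to $\eta$, and let $y_0,y_1,\ldots,y_m$ be the walk of $w$ at $y_0$. Then $y_m=y_0$, the shadows $T_{y_0},\ldots,T_{y_{m-1}}$ are pairwise disjoint, and $w(\a)$ is trivial on $T_{y_0}$.

There are countably many such sequences of edges. Fix one, and let $A$ be the closed set of tuples for which this is the walk of $w$ at $y_0$ and $w(\a)$ is trivial on $T_{y_0}$. Let $(i,x)$ be the first arrow of the walk. Since $w$ is reduced and the shadows are disjoint, the walk is $(i,x,0)$-exposed. By Lemma \ref{holonomy}, $A$ contains at most one point of each set $\a\cdot R_x$. As $R_x$ is infinite and compact, $A$ is null by Fubini's theorem. This completes the induction.

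The set $\{\a\mid w(\a)=1\}$ is closed and contained in $Z_w$. So it is null, and hence nowhere dense. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}.} Apply Theorem \ref{general}. Since $\Lambda$ is almost free, $\Gamma$ is discrete in case a) and precompact in case b). In case c) take an edge $e$ of $Y$. Neither $T_e$ nor $T_{\bar e}$ contains $Y$, so $R_eR_{\bar e}\subseteq H$. If $G$ is locally independent, it follows that $H$ is open, which proves 1). Part 2) follows from Lemma \ref{twotrans}, and part 3) is Lemma \ref{free}. $\square$

\bigskip

\noindent\textbf{Remark.} For general $\Lambda$, case a) cannot be replaced by discreteness, even when $G$ is the full automorphism group of a thick regular tree. Let $\Lambda$ be generated by an involution $\lambda\in R_e$, and let $a$ range over the open set of hyperbolic elements whose axis misses $T_e$. Then $a^k\lambda a^{-k}\to1$ as $k\to\infty$, and $\langle\lambda,a\rangle$ preserves the axis of $a$. This group is not discrete and not precompact, and its closure is not open.

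\section{Applications}\label{applications}

We prove the two corollaries and then show that the hypotheses of Theorem \ref{main} cannot simply be dropped.

Recall the groups $U(F)$ from \cite[Section 3.2]{BM}. Colour the geometric edges of the $k$-regular tree by $1,\ldots,k$ so that each colour occurs once at each vertex. Then $U(F)$ consists of the automorphisms that induce a permutation of the colours belonging to $F$ at every vertex. It is closed and vertex-transitive, and the stabilizer of an edge $e$ is $R_e\times R_{\bar e}$. At the vertex $t(e)$, the group $R_e$ induces the full stabilizer in $F$ of the colour of $e$. If $F$ is transitive and generated by its point stabilizers, then the edge stabilizers generate a subgroup of index $2$ \cite[Proposition 3.2.1]{BM}.

The link between primitivity of $F$ and open subgroups that appears in the next proof is due to Caprace and De Medts \cite{CD}.

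\bigskip

\noindent\textbf{Proof of Corollary \ref{universal}.} Let $F$ be primitive. As $F$ is not regular, its point stabilizers are pairwise distinct maximal subgroups, so any two of them generate $F$. By Theorem \ref{general} with $\Lambda=1$, it suffices to consider case c). Every vertex $p$ of $Y$ is the terminus of two distinct edges $e_1,e_2$ of $Y$. The groups $R_{e_1}$ and $R_{e_2}$ lie in $H$, and together they generate a group that is transitive on the neighbours of $p$. So all these neighbours are in $Y$, and $Y=T$. Hence $H$ contains every $R_e$ and has index at most $2$.

Now let $F$ be imprimitive, with a block $\Delta$ such that $2\leq|\Delta|<k$. Let $X$ be a connected component of the subgraph formed by the edges with colours in $\Delta$, and let $O$ be the stabilizer of $X$ in $U(F)$. An element that fixes an edge of $X$ preserves $\Delta$ at every vertex of $X$, by induction on the distance from that edge. So $O$ is open. It contains colour-preserving hyperbolic elements. It has infinite index, because $T$ has vertices arbitrarily far from $X$ and $U(F)$ is vertex-transitive.

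Consider the nonempty open set of $\a\in O^n$ with $a_1$ hyperbolic and $a_2$ elliptic. By Lemma \ref{free}, generically $a_2$ has infinite order, and then $\langle\a\rangle$ is not discrete. It is not precompact either, and its closure has infinite index. $\square$

\bigskip

\noindent\textbf{Proof of Corollary \ref{pairs}.} Apply Theorem \ref{general} with $\Lambda=\langle g\rangle$ and $n=1$. An elliptic element $a$ lies in a compact subgroup of $H$, so every continuous homomorphism $H\to\mathbb Z$ kills it. This excludes a). In case b) the finitely generated group $\langle g,a\rangle$ is precompact. In case c) it is dense by Lemma \ref{twotrans}, since $G^{(\infty)}=G$.

For $g\neq1$ it remains to find a nonempty open set of elliptic $a$ for which $\langle g,a\rangle$ is not precompact. If $g$ is hyperbolic, every elliptic $a$ will do. Otherwise choose a vertex $p$ that is moved by $g$. Let $e$ be the edge leaving $p$ in the direction of the fixed set of $g$ in the geometric realization of $T$. By $2$-transitivity on $\partial T$, the group $G_p$ is transitive on the edges leaving $p$. Any $a\in G_p$ with $ae\neq e$ has no common fixed point with $g$. $\square$

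\bigskip

Our counterexample uses the box product of Smith \cite{Sm}. Let $M$ and $N$ be nontrivial permutation groups of degrees $m_1$ and $m_2$, possibly infinite. Smith's group $\mathcal U(M,N)$ consists of the type-preserving automorphisms of the legally coloured $(m_1,m_2)$-biregular tree whose local actions lie in $M$ at the vertices of the first type and in $N$ at the others. By \cite[Theorem 1]{Sm}, it is simple if $M$ and $N$ are generated by point stabilizers and one of them is transitive.

\begin{proposition}\label{counter}
Let $T$ be the $4$-regular tree. There is a closed, simple, micro-supported subgroup $G\leq\Aut(T)$ with finitely many orbits on $T$ that has the following property. For every $n\geq2$ there is an open set $\Omega\subseteq G^n$ of infinite measure such that, for generic $\a\in\Omega$, the closure of $\langle\a\rangle$ is neither discrete, compact nor open.
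\end{proposition}

\noindent\textbf{Proof.} Let $K=\mathbb F_2(\!(z)\!)$ and $\mathcal O=\mathbb F_2[[z]]$, and let $X$ be the Bruhat--Tits tree of $\mathrm{PGL}_2(K)$, which is $3$-regular. Let $L$ be the type-preserving subgroup of $\mathrm{PGL}_2(K)$. It is closed in $\Aut(X)$, has two orbits on the vertices and is generated by vertex stabilizers. The determinant gives a continuous surjection
\[
L\longrightarrow A=\mathcal O^\times/(\mathcal O^\times)^2 .
\]
The squares in $\mathcal O$ are the power series in $z^2$. So $A$ is an infinite compact group of exponent $2$, and in particular it is uncountable.

Build a tree $T$ from copies of $X$ and further vertices, called hubs, as follows. Every vertex of every copy is joined to exactly one hub, and every hub is joined to the same vertex of $X$ in four different copies. Then $T$ is $4$-regular. Let $G$ be the group of automorphisms of $T$ that permute the copies and map each copy to its image by an element of $L$. It is closed in $\Aut(T)$. Contracting each copy to a point identifies $G$ with $\mathcal U(L,\Sym(4))$, where $L$ acts on the vertices of $X$. So $G$ is simple.

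Any two branches at a hub can be exchanged by an element of $G$ that fixes the other two branches pointwise, using the identity of $L$ on every copy. Therefore $G$ is micro-supported and is transitive on the copies. Fix a copy $X_0$ and let $O$ be its stabilizer, which is open in $G$. Every $l\in L$ extends from $X_0$ to an element of $O$, by working outwards and using $l$ on every copy. It follows that $G$ has finitely many orbits on $T$, and that there is a continuous surjection $\psi\colon O\to L\to A$.

Let $\Omega$ be the open set of $\a\in O^n$ with $a_1$ hyperbolic and $a_2$ elliptic. If $b\in O$ is hyperbolic and $e$ is an edge on its axis, then the cosets $b^jG_e$, $j\geq 1$, are disjoint subsets of $O$ that consist of hyperbolic elements. So $\Omega$ has infinite measure.

For $\a\in\Omega$ the group $\langle\a\rangle$ is not precompact. For generic $\a\in\Omega$ it is not discrete, because $a_2$ has infinite order by Lemma \ref{free}. Finally, $\psi(\langle\a\rangle)$ is a finitely generated group of exponent $2$, so the closure of $\langle\a\rangle$ has finite image under $\psi$. An open subgroup of $O$ has countable index, and so its image is uncountable. Hence the closure of $\langle\a\rangle$ is not open. $\square$

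\bigskip

\noindent\textbf{Remark.} The same determinant argument shows that no finitely generated subgroup of $\mathrm{PGL}_2(\mathbb F_2(\!(z)\!))$ has open closure, although this group is $3$-transitive on the boundary of its tree. So for arbitrary boundary-$2$-transitive groups, the statement to ask for is that of part 2) of Theorem \ref{main}, and not that of part 1).

\end{document}
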